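\documentclass[twocolumn,letterpaper,amsmath,amssymb]{revtex4}

\begin{document}

\title{Closed-form density and optimal size distribution of random packings of unequal balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the Farr--Groot model of random packings of polydisperse spheres, which has so far been evaluated numerically, and extend it from random close to random loose packing. The inverse density is the maximum of one explicit function of a single length. Within the model, this formula is a bound for every size distribution. It is exact {\it (i)} for all distributions with size ratio up to 4.57 (3.89 at loose packing) and {\it (ii)} for lognormal, power-law and other log-concave distributions of any width. We then optimize over all distributions with a given size ratio $\lambda$. Up to the same threshold the unique optimum is a binary mixture. Beyond it the least porosity decays as $\lambda^{-\alpha}$, and along a geometric sequence of ratios an explicit mixture is within 1\% of the least porosity. The exponent follows from the monodisperse density alone. It runs from 0.34 to 0.42, inside the range of the empirical grading curves of Fuller and Andreasen.
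\end{abstract}

\maketitle

How densely balls pack at random is an old question in the physics of grains, colloids and concrete. Stable disordered packings of equal balls range from random loose packing (RLP) to random close packing (RCP) \cite{bernal}. The theory of Song, Wang and Makse \cite{swm} gives their volume fraction as $\phi_0=z/(z+2\sqrt3)$, where the coordination number $z$ goes from 4 at infinite friction to 6 at zero friction. For unequal balls one wants the density of a given size distribution, and also the densest distribution for a given ratio $\lambda$ of largest to smallest diameter. Engineers use empirical rules for the latter: the volume of grains finer than $D$ should grow as $D^\theta$, with $\theta$ between $1/3$ and $1/2$ \cite{fuller}.

Danisch, Jin and Makse \cite{djm} extended the theory of \cite{swm} to mixtures. Their self-consistent equation covers all $z$, but it is solved numerically and loses accuracy for $\lambda>2$. They looked for the optimum by trying several distributions. Other approaches include replica and granocentric theories \cite{zamponi}, formulas in the low moments of the distribution \cite{moments}, and an interpolation between narrow and wide distributions \cite{brouwers26}. For wide distributions the current benchmark is the model of Farr and Groot \cite{fg,farr}, recently compared with simulations up to $\lambda\sim10^5$ \cite{desmond}. It is formulated as an algorithm for frictionless balls. To our knowledge no solution of it is known, even for equal balls, and it has been optimized only numerically, within families such as ternary mixtures \cite{farr}.

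Here we solve that model. The key is a pair of bounds on the volume, both controlled by the same function $W(\ell)$. When $W$ has a single peak the bounds meet and $1/\phi=\max W$. This gives explicit RLP and RCP densities well beyond the range of \cite{djm}. Since $W$ is linear in the volume distribution, we can also optimize over {\it all} distributions and derive the grading exponent.

The physical assumptions are the reduction to one dimension made in \cite{fg} and the way we include friction. The rest is derived without further approximation, and ``exact'' always refers to the model. The numbers we quote are evaluations of the formulas or published data.

{\bf The rod model.---} Let $P(D)$ be the number distribution of diameters, with $\langle D^3\rangle<\infty$. We write $\langle X\rangle_v=\langle D^3X\rangle/\langle D^3\rangle$ for volume averages and $X_+=\max(X,0)$. When the size ratio is finite we take $1\le D\le\lambda$.

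A random line cuts the balls in chords, or rods, which cover a fraction $\phi$ of it. The fraction of rods longer than $c$ and the mean rod length are
\begin{equation}
P_>(c)=\frac{\langle (D^2-c^2)_+\rangle}{\langle D^2\rangle},\qquad
\bar c=\frac{2\langle D^3\rangle}{3\langle D^2\rangle}.
\label{pc}
\end{equation}
Let $c(u)$, $0<u<1$, be the inverse function of $P_>$. Following \cite{fg}, take $N$ rods of decreasing lengths $c_j=c((j-\frac12)/N)$ on a periodic line. Any two rods, adjacent or not, must be separated by at least $f$ times the length of the shorter one. If $\Lambda$ is the shortest period over all such arrangements, the prediction is $\phi=\lim_{N\to\infty}\sum_jc_j/\Lambda$. (Our bounds hold for every limit point.) The only parameter is $f>0$, and we define
\begin{equation}
a=\frac{f}{1+2f},\qquad b=\frac1a,\qquad s_0=\frac1{\sqrt{2-a^2}}.
\end{equation}

{\bf Calculation of the lower bound.---} Fix a length $\ell$ and delete from an allowed arrangement all rods shorter than $a\ell$. The gap between two consecutive remaining rods $c$ and $c'$ is at least
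\[
f\min(c,c')\ge f[\min(c,\ell)+\min(c',\ell)-\ell].
\]
There are as many gaps as rods, and each rod borders two gaps. Adding rods and gaps gives
\begin{eqnarray}
\Lambda&\ge&\sum_{c_j\ge a\ell}[c_j+2f\min(c_j,\ell)-f\ell]\nonumber\\
&=&\sum_j[(1+2f)(c_j-a\ell)_+-2f(c_j-\ell)_+].
\end{eqnarray}
By Eq.~(\ref{pc}), the mean of $(c-\ell)_+$ is $\int_\ell^\infty P_>dc=\bar c\,\gamma(\ell)$, where
\begin{equation}
\gamma(\ell)=\langle G(\ell/D)\rangle_v,\qquad G(s)=1-\tfrac32s+\tfrac12s^3
\end{equation}
for $s\le1$, and $G=0$ for $s>1$. Dividing by $\sum_jc_j$ we find $1/\phi\ge W(\ell)$ for every $\ell$, with
\begin{eqnarray}
W(\ell)&=&(1+2f)\gamma(a\ell)-2f\gamma(\ell)=\langle K(\ell/D)\rangle_v,\nonumber\\
K(s)&=&(1+2f)G(as)-2fG(s).
\label{W}
\end{eqnarray}
We have $W(0)=1$, $W(\infty)=0$ and
\begin{eqnarray}
W'(\ell)&=&(f/\bar c)\,[2P_>(\ell)-P_>(a\ell)],\label{Wp}\\
K'(s)&=&\tfrac32f\,[2(1-s^2)_+-(1-a^2s^2)_+].\nonumber
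\end{eqnarray}
Thus $K$ increases strictly from $K(0)=1$ until $s=s_0$, decreases strictly until $s=b$, and vanishes beyond. For $s\le1$,
\begin{equation}
K(s)=1+fs_0\,k(s/s_0),\qquad k(t)=\tfrac12(3t-t^3).
\label{cubic}
\end{equation}

{\bf Calculation of the upper bound.---} We analyze the algorithm of \cite{fg}. It starts with the rod $c_1$ and one gap $fc_1$. Each further rod $c_n$ goes into the largest gap $g$, which is replaced by two gaps, $fc_n$ and $\max(g-(1+f)c_n,fc_n)$. The new rod is the shortest so far and no earlier distance decreases, so the arrangement remains allowed. The period grows by $[(1+2f)c_n-g]_+$.

We bound $g$ by counting. The first $j$ rods create $2j-1$ gaps, all at least $fc_j$ long. When rod $n$ arrives, only $n-2$ gaps have been used. For $j=\lceil n/2\rceil$ one of these gaps therefore survives, and $g\ge fc_{\lceil n/2\rceil}$. Hence
\begin{equation}
\Lambda\le(1+f)c_1+\sum_{n=2}^N\big[(1+2f)c_n-fc_{\lceil n/2\rceil}\big]_+ .
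\end{equation}
Since $c_{\lceil Nu\rceil}\le c(u/2)$, which is integrable, $c_1/N\to0$ and the sums here and above tend to integrals by dominated convergence. We obtain
\[
\frac1\phi\le\frac f{\bar c}\int_0^1[b\,c(u)-c(u/2)]_+\,du .
\]
This integral is the area of the region $c(u/2)<\ell<b\,c(u)$ in the $(u,\ell)$ plane. The same region is described by $2P_>(\ell)<u<P_>(a\ell)$. Integrating over $u$ first and using Eq.~(\ref{Wp}), we find for every distribution
\begin{equation}
\max_\ell W(\ell)\le\frac1\phi\le\int_0^\infty[-W'(\ell)]_+\,d\ell .
\label{bounds}
\end{equation}

{\bf Calculation of $\phi$.---} The right side of Eq.~(\ref{bounds}) is the total descent of $W$. If $W$ is single-peaked, that is, nondecreasing and then nonincreasing, this equals its maximum. Then
\begin{equation}
\boxed{\ \frac1\phi=\max_\ell\,\big[(1+2f)\gamma(a\ell)-2f\gamma(\ell)\big]\ }
\label{main}
\end{equation}
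and the algorithm of \cite{fg} is asymptotically optimal. By Eq.~(\ref{Wp}), the maximizing length $\ell^*$ is the median of the rods longer than $a\ell^*$. Balls smaller than $a\ell^*$ require no volume of their own and act as rattlers. We now show that $W$ is single-peaked in two cases.

{\it (i) Any distribution with}
\begin{equation}
\lambda\le\lambda_1\equiv b/s_0=\sqrt{2b^2-1}.
\end{equation}
For $\ell\ge b$ every ball has $\ell/D\ge s_0$, so $W'\le0$. For $\ell\le b$ we have $a\ell\le1$, so $P_>(a\ell)$ is linear in $\ell^2$, while $P_>(\ell)$ is convex in $\ell^2$. On this range $W'$ is then a convex function of $\ell^2$, positive at $\ell=0$ and nonpositive at $\ell=b$. It can change sign only once. Moreover, any zero of $W'$ with $\ell<b$ is a global maximum: if $W'$ were negative before that zero, convexity would give $W'(b)>0$.

{\it (ii) Any distribution for which $\ln D$ or $D$ has a log-concave density.} We use Pr\'ekopa's theorem that marginals of log-concave functions are log-concave \cite{prekopa}. The function $(D^2-c^2)_+$ is jointly log-concave in $(\ln D,\ln c)$, and also in $(D,c)$. So $\ln P_>$ is concave in $\ln c$ in the first case and in $c$ in the second. As it is decreasing, it is concave in $\ln c$ in both. Therefore $P_>(\ell)/P_>(a\ell)$ is nonincreasing, and Eq.~(\ref{Wp}) changes sign once. This covers lognormal, Schulz, Weibull, Gaussian, uniform and power-law distributions, truncated to any interval.

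For other distributions Eq.~(\ref{main}) is an upper bound on $\phi$, with an error limited by Eq.~(\ref{bounds}). A maximum of linear expressions is also the form of the linear packing model of Stovall, de Larrard and Buil \cite{stovall}. There the kernel is built from separately modeled wall and loosening effects. Here all of it follows from $f$.

For equal balls Eq.~(\ref{main}) gives
\begin{equation}
w_0\equiv\frac1{\phi_0}-1=fs_0=\frac{f(1+2f)}{\sqrt{2+8f+7f^2}}.
\label{mono}
\end{equation}
The value $f=0.7654$ of \cite{fg} gives $\phi_0=0.643485$, which matches all six digits obtained numerically in \cite{farr}. The lognormal values of \cite{farr} are also recovered (Appendix A).

To include friction we assume that $f$ depends on $z$ but not on the size distribution, and set $w_0=2\sqrt3/z$ \cite{swm}. Simulations of frictional binary mixtures at large size ratio support letting friction act through the monodisperse density \cite{srivastava}. This gives $f=0.797$ at $z=6$ and $f=1.186$ at $z=4$. All calibrations used here have $0.30\le a\le0.36$.

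For $\ell\le1$, Eq.~(\ref{cubic}) makes $W$ a cubic, which is stationary at $\ell=s_0\langle D^2\rangle^{1/2}$. If this length is at most 1 and $\lambda\le\lambda_1$, it is the maximum, and
\begin{equation}
\frac1\phi=1+w_0\frac{\langle D^2\rangle^{3/2}}{\langle D^3\rangle}.
\label{moment}
\end{equation}
The void volume per ball then depends only on the mean surface per ball. At the densest compositions tabulated in \cite{djm}, this formula agrees with their integral equation to about 0.0015, for both RLP and RCP (Table \ref{tab:djm}).

{\bf Binary mixtures.---} Take diameters 1 and $\lambda$. Let $x$ be the number fraction of small balls and $y$ the share of the solid volume in large balls. For $\lambda<\lambda_1$, Eq.~(\ref{moment}) holds when $s_0^2\langle D^2\rangle\le1$. Otherwise $1<\ell^*\le s_0\lambda<b$. The small balls then have $K=(1+2f)G(a\ell)$, so $W$ is again a cubic, with maximum
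\begin{equation}
\frac1\phi=1+\frac f{\langle D^3\rangle}\left[2x+\frac{[(1-x)\lambda^2-x]^{3/2}}{[2(1-x)-a^2]^{1/2}}\right].
\label{bin}
\end{equation}

For $\lambda>\lambda_1$, only the large balls contribute at $\ell\ge b$, and they produce a peak of height $y/\phi_0$ at $\ell=s_0\lambda$. On $[1,b]$ the slope $W'$ is linear in $\ell^2$ and ends positive, so any other peak has $\ell<1$. Also, $K$ never lies below the cubic (\ref{cubic}): the difference is $f(s-1)^2(s+2)$ on $[1,b]$, and the cubic is negative beyond. Therefore
\begin{equation}
\max W=\max\left(\frac y{\phi_0},\,1+w_0\frac{\langle D^2\rangle^{3/2}}{\langle D^3\rangle}\right).
\label{bin2}
\end{equation}
Table \ref{tab:fg} compares Eqs.~(\ref{moment})--(\ref{bin2}) with the 26 mixtures simulated in \cite{fg}, with $\lambda$ from 2 to 10. The mean absolute deviation in $\phi$ is 0.003 and the largest is 0.015.

We have not proved that Eq.~(\ref{bin2}) equals $1/\phi$, but it becomes exact at large $\lambda$. Let $1/\phi_F=\max[y/\phi_0,\,y+(1-y)/\phi_0]$ be the Furnas limit \cite{furnas}. Then
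\begin{equation}
\frac1{\phi_F}\le\max W\le\frac1\phi\le\frac1{\phi_F}+\frac{3(1+2f)y}{2\lambda}.
\end{equation}
The first inequality follows from $\ell=s_0\lambda$ and $\ell=s_0$. For the last, pack each species on its own line. Per unit rod length, the large balls use a length $y/\phi_0$ and leave $3y/2\lambda$ gaps of total length $y/\phi_0-y$. The small balls use $(1-y)/\phi_0$. Cut the second line into pieces, assigning each rod to the piece that contains its left end. A gap $g$ can hold a piece of length $(g-1-2f)_+$, allowing 1 for a protruding rod and $f$ on either side. Stretching one gap to hold what remains gives the bound.

The ratio $\lambda_1$ has a physical meaning. Below it $W'(b)<0$, so $\ell^*$ is unique and $\phi(y)$ is differentiable. Above it $\ell^*$ jumps where the two branches of Eq.~(\ref{bin2}) cross. The predicted density then has a cusp, past which all small balls rattle. For $f=0.7654$ we find $\lambda_1=4.57$, or $1/\lambda_1=0.219$. Simulations show such a transition setting in at an inverse ratio near 0.22 \cite{petit}, although another study places it at $\lambda\approx5.75$ \cite{prasad}.

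{\bf Calculation of the optimal distribution.---} We now maximize $\phi$ over all distributions on $[1,\lambda]$, starting with $1<\lambda\le\lambda_1$. On $s_0\le\ell\le s_0\lambda$ the difference $K(\ell)-K(\ell/\lambda)$ decreases strictly and changes sign. Let $\bar\ell$ be its zero. By the shape of $K$, we have $K(\bar\ell/D)\ge K(\bar\ell)$ on $[1,\lambda]$, with equality only at the two ends. Every distribution thus obeys $1/\phi\ge W(\bar\ell)\ge K(\bar\ell)$.

Equality requires a mixture of the two extreme sizes with $W'(\bar\ell)=0$. Since $K'(\bar\ell)<0<K'(\bar\ell/\lambda)$, exactly one composition has this property. By case {\it (i)} it attains equality. The optimum is therefore unique and binary, with
\begin{equation}
1/\phi_{\max}=K(\bar\ell)=K(\bar\ell/\lambda).
\end{equation}
When $\bar\ell\le1$, which includes all $\lambda\le2.3$, Eq.~(\ref{cubic}) gives $(\bar\ell/s_0)^2=\langle D^2\rangle=3\lambda^2/(\lambda^2+\lambda+1)$, and
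\begin{eqnarray}
\frac1{\phi_{\max}}&=&1+w_0\,\frac{3\sqrt3\,\lambda(\lambda+1)}{2(\lambda^2+\lambda+1)^{3/2}},\nonumber\\
1-x&=&\frac{2\lambda+1}{(\lambda+1)(\lambda^2+\lambda+1)}.
\end{eqnarray}
For the interval $[1,2]$ explored in \cite{djm}, the best mixture has 16 small balls for every 5 large ones, at any friction. Its density is $z/(z+54/7^{3/2})$, which is 0.578 at RLP and 0.673 at RCP.

For larger ratios we build a cascade for which $W$ has a flat top. Let $m\ge1$ and $\lambda=\lambda_m\equiv b^m/s_0$. Use the $m+1$ diameters
\begin{equation}
1,\ b,\ \ldots,\ b^{m-1},\ \lambda_m .
\end{equation}
For each largest ball, take $(2b^2)^{m-j}$ balls of diameter at least $b^j$, for $j=0,\ldots,m$. Summing over this set of balls, $T(c)=\sum(D^2-c^2)_+$ is proportional to $P_>(c)$ and equals
\begin{equation}
T(c)=2^{i}(\lambda_m^2-b^{2i}c^2),\quad b^{m-i-1}\le c\le b^{m-i},
\end{equation}
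for $i=0,\ldots,m$. The piece $i=0$ extends up to $\lambda_m$ and the piece $i=m$ down to 0. Indeed, the slopes in $c^2$ count the balls correctly, and the pieces join because $\lambda_m^2=2b^{2m}-b^{2m-2}$.

It follows that $T(a\ell)=2T(\ell)$, so $W'=0$ on $[1,b^m]$. For $\ell<1$ the slope is linear in $\ell^2$ and positive. For $\ell>b^m=s_0\lambda_m$ it is nonpositive. Hence Eq.~(\ref{main}) is exact, and we may evaluate it at either end of the plateau. Measure volumes so that a ball has volume $D^3$. At $\ell=b^m$ only the largest ball contributes, and the total volume is $\lambda_m^3/\phi_0$. At $\ell=1$, Eq.~(\ref{moment}) gives the void volume $w_0T(0)^{3/2}(2b^2)^{-m/2}=w_0(2a)^m\lambda_m^3$. The density $\phi^*$ of the cascade therefore satisfies
\begin{equation}
1-\phi^*=(1-\phi_0)(2a)^m .
\label{cascade}
\end{equation}
For $f=0.7654$, two, three and four sizes give $\phi^*=0.784$, 0.870 and 0.921, at $\lambda=4.57$, 15.1 and 49.9.

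In Appendix B we prove that no distribution does appreciably better. For every $m$ and $0.30\le a\le0.36$,
\begin{equation}
0.99\,(1-\phi^*)\le1-\phi_{\max}(\lambda_m)\le1-\phi^* .
\label{opt}
\end{equation}
Since $\phi_{\max}$ is nondecreasing in $\lambda$, for all $\lambda\ge\lambda_1$ we have
\begin{equation}
0.99\,(2a)\le\frac{1-\phi_{\max}(\lambda)}{(1-\phi_0)(s_0\lambda)^{-\alpha}}\le\frac1{2a},
\end{equation}
with the exponent
\begin{equation}
\alpha=\frac{\ln 2a}{\ln a}=1-\frac{\ln2}{\ln(2+1/f)}.
\label{alpha}
\end{equation}
Below the largest size, the volume in each class of the cascade is proportional to $D^\alpha$, so $\alpha$ is also the grading exponent. It equals 0.337 at $z=4$, 0.413 at $z=6$ and 0.420 for $f=0.7654$. These values lie in the empirical range \cite{fuller}, and no data on mixtures enter them.

Geometric cascades go back to Furnas \cite{furnas}. Brouwers \cite{brouwers06} obtained a grading exponent from them, given the ratio between successive sizes. \AA berg \cite{aberg} found optima made of two or three separated fractions in a different model. Here the ratio is derived, and the cascade is compared with every distribution at arbitrarily large $\lambda$.

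The same exponent governs continuous distributions (Appendix C). For $P(D)\propto D^{\theta-4}$ on $[1,\lambda]$, the packing fills space as $\lambda\to\infty$ if and only if $0\le\theta\le\alpha$. A window of this kind, ending at the Apollonian exponent, was conjectured for general packings by Aste \cite{aste}. The porosity falls fastest at $\theta=\alpha$, where it is asymptotic to $\lambda^{-\alpha}$. For $f=0.7654$ the cascade has porosity $0.41\lambda^{-\alpha}$, less than half as much. For a lognormal distribution of width $\sigma\to\infty$ we find $\ln(1-\phi)\sim-\alpha^2\sigma^2/2$. The $e^{-\sigma}$ decay used in fits \cite{farr,brouwers26} is therefore not asymptotic in this model.

These asymptotic predictions remain to be tested. In the simulations of \cite{desmond} the densities typically lie 0.005--0.01 below the model, but the difference reaches 0.04 for the widest power laws near the optimum. Staged filling gives denser multimodal packings than a single quench \cite{desmond}, and may be needed to approach Eq.~(\ref{cascade}).

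The bounds (\ref{bounds}) use only the distribution of chords. They carry over to the rod model of any convex shape in any dimension $d$, with $\gamma(\ell)=\int_\ell^\infty P_>dc/\bar c$. For balls, $(D^2-c^2)_+$ is raised to the power $(d-1)/2$, so case {\it (ii)} remains exact for all $d\ge2$. How well the model describes these systems is a separate question.

In summary, the RLP and RCP densities of polydisperse spheres in the rod model follow from maximizing one explicit function. The solution gives the densest distribution exactly up to a size ratio of about four, and to within 1\% in porosity along an unbounded sequence of ratios. It also ties the onset of the rattler transition and the optimal grading exponent to the density of equal balls.

\appendix

\section{Comparison with published values}

For a lognormal distribution in which $\ln D$ has mean 0 and variance $\sigma^2$,
\begin{eqnarray*}
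\gamma(\ell)&=&\Phi(3\sigma-t)-\tfrac32\ell e^{-5\sigma^2/2}\Phi(2\sigma-t)\\
&&+\tfrac12\ell^3e^{-9\sigma^2/2}\Phi(-t),
\end{eqnarray*}
where $t=(\ln\ell)/\sigma$ and $\Phi$ is the normal distribution function. Take $f=0.7654$. For $\sigma=0.5$ and 1 the maximum of $W$ is at $\ln\ell^*\approx0.12$ and 1.82, giving $\phi=0.7073$ and 0.8014. The algorithm with 64000 rods gave 0.707262 and 0.801368 \cite{farr}.

\begin{table}[h]
\begin{tabular}{|c|c|cc|cc|}
\hline
 & & \multicolumn{2}{c|}{$z=4$} & \multicolumn{2}{c|}{$z=6$}\\
$\lambda$ & $x$ & Eq.~(\ref{moment}) & Ref.~\cite{djm} & Eq.~(\ref{moment}) & Ref.~\cite{djm}\\
\hline
1.3 & 0.6 & 0.5423 & 0.5426 & 0.6399 & 0.6402\\
1.5 & 0.7 & 0.5509 & 0.5517 & 0.6478 & 0.6484\\
1.7 & 0.7 & 0.5613 & 0.5628 & 0.6575 & 0.6586\\
\hline
\end{tabular}
\caption{Binary mixtures at RLP and RCP, with $w_0=2\sqrt3/z$.}
\label{tab:djm}
\end{table}

\begin{table*}
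\begin{tabular}{|c|c|c|c|c|}
\hline
$y$ & $\lambda=2$ & $\lambda=10/3$ & $\lambda=5$ & $\lambda=10$\\
\hline
0.2 & 0.658 (0.6579) & 0.670 (0.6695) & 0.677 (0.6761) & \\
0.4 & 0.670 (0.6690) & 0.698 (0.6971) & 0.714 (0.7152) & 0.732 (0.7298)\\
0.5 & & & & 0.758 (0.7557)\\
0.6 & 0.680 (0.6774) & 0.725 (0.7236) & 0.754 (0.7525) & 0.785 (0.7835)\\
0.7 & 0.682 (0.6795) & 0.737 (0.7324) & 0.774 (0.7714) & 0.815 (0.8150)\\
0.75 & & & & 0.830 (0.8270)\\
0.8 & 0.680 (0.6749) & 0.743 (0.7315) & 0.792 (0.7769) & 0.804 (0.7948)\\
0.9 & 0.665 (0.6650) & 0.699 (0.6985) & 0.715 (0.7111) & \\
0.95 & 0.655 (0.6558) & 0.671 (0.6690) & & \\
\hline
\end{tabular}
\caption{Values of $1/\max W$ for $f=0.7654$. The three-dimensional simulations of \cite{fg} are in parentheses.}
\label{tab:fg}
\end{table*}

\section{Optimality of the cascade}

We prove the first inequality in Eq.~(\ref{opt}). Take any distribution on $[1,\lambda_m]$. Put $q=2a$, so that $1-q=1/(1+2f)$, and $U(c)=1-\phi\gamma(c)$. Equation (\ref{bounds}) gives
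\begin{equation}
U(a\ell)-qU(\ell)=(1-q)[1-\phi W(\ell)]\ge0 .
\label{U}
\end{equation}
Stars denote the cascade, for which this expression vanishes on $1\le\ell\le b^m$.

Let $\tilde G(s)=(1-s)^2(2+s)/2$ be the polynomial that equals $G$ on $[0,1]$. We will use that
\begin{equation}
\frac{d\ln\tilde G}{d\ln s}=3+\frac6{s^2+s-2}
\label{logc}
\end{equation}
is decreasing on $(0,1)$ and on $(1,\infty)$.

{\it Large sizes.} Let $b^{m-1}\le c\le b^m$. For $D>c$,
\[
(1-q)\frac{K(b^m/D)}{G(c/D)}=\frac{G(b^{m-1}/D)}{G(c/D)}-q\,\frac{G(b^m/D)}{G(c/D)} .
\]
By Eq.~(\ref{logc}) the first ratio on the right is nonincreasing in $D$ and the second is nondecreasing. The left side is thus smallest at $D=\lambda_m$, where $K=K(s_0)=1/\phi_0$. Hence
\[
G(c/D)\le\phi_0\,G(c/\lambda_m)\,K(b^m/D),
\]
which also holds trivially for $D\le c$. Averaging over $D$ and using $\phi W(b^m)\le1$, we find $U(c)\ge1-\phi_0G(c/\lambda_m)=U^*(c)$. Repeated use of Eq.~(\ref{U}) extends this to
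\begin{equation}
U(c)\ge U^*(c),\qquad 1\le c\le b^m .
\label{compare}
\end{equation}

{\it Small sizes.} We must pass from Eq.~(\ref{compare}) to $U(0)=1-\phi$. With $p=0.9$ and $0\le\eta\le a/10$, define the linear functional
\[
{\cal L}[F]=F(ap)-qF(p)+\eta[F(1)-qF(b)]+\mu F(r).
\]
We fix $\mu,r>0$ by requiring ${\cal L}[c]={\cal L}[c^3]=0$, that is,
\[
\mu r=a(p+\eta b),\qquad \mu r^3=a(p^3+\eta b^3)/s_0^2 .
\]
Then $s_0^2r^2$ is a weighted mean of $p^2$ and $b^2$, with weight at most 0.1 on $b^2$. Since $1.87<s_0^{-2}<2$ and $b^2>7.7$, we have $1<r<b$.

We choose $\eta$ so that ${\cal L}[1]=(1-q)K(p)$. This condition reads
\begin{equation}
\frac\eta f+s_0\frac{(p+\eta b)^{3/2}}{(p^3+\eta b^3)^{1/2}}=\frac{K(p)-1}f .
\end{equation}
The right side equals $0.621+0.3645a^2$, which exceeds 0.653. At $\eta=0$ the left side is $s_0$, which is larger because $K(p)<K(s_0)$. At $\eta=a/10$ the left side is
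\[
\frac{1-2a}{10}+\frac{s_0}{\sqrt{0.729+0.1b^2}}<0.04+0.6,
\]
which is smaller. A solution $\eta$ therefore exists.

Now let $H(D)={\cal L}[G(\cdot/D)]$. Since ${\cal L}[\tilde G(\cdot/D)]={\cal L}[1]$, for $D\ge1$ we have
\begin{eqnarray*}
H(D)-{\cal L}[1]&=&q\eta\,\tilde G(b/D)\,\Theta(b-D)\\
&&-\mu\,\tilde G(r/D)\,\Theta(r-D),
\end{eqnarray*}
with $\Theta$ the step function. This vanishes for $D\ge b$ and is nonnegative for $r\le D\le b$. It also vanishes at $D=1$, because $H(1)=(1-q)K(p)$. On $1\le D<r$ the ratio $\tilde G(r/D)/\tilde G(b/D)$ decreases by Eq.~(\ref{logc}), so the expression is nonnegative there too. Consequently
\begin{equation}
{\cal L}[U]={\cal L}[1]-\phi\langle H\rangle_v\le(1-\phi){\cal L}[1].
\label{L}
\end{equation}
Equality holds for the cascade, whose diameters are 1 or at least $b$.

On the other hand, Eqs.~(\ref{U}) and (\ref{compare}) give
\[
{\cal L}[U]\ge\mu U^*(r)={\cal L}[U^*]-(1-q)[1-\phi^*W^*(p)].
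\]
On $[0,1]$ the cubic $W^*$ peaks at $\ell=1$, so $W^*(p)=1+(1/\phi^*-1)k(p)$. The last bracket is then $(1-\phi^*)G(p)$. Using Eq.~(\ref{L}) and dividing by ${\cal L}[1]$,
\begin{equation}
1-\phi\ge(1-\phi^*)\left[1-\frac{G(p)}{K(p)}\right].
\end{equation}
Finally $G(p)=0.0145$, and $f\ge0.75$ gives $K(p)>1.48$. Their ratio is below 0.01, which proves Eq.~(\ref{opt}).

\section{Wide continuous distributions}

Both families below fall under case {\it (ii)}, so $w\equiv1/\phi-1=\max(W-1)$. For $0<\theta<1$, integration by parts in Eq.~(\ref{W}) gives
\[
I(\theta)\equiv\int_0^\infty\frac{K(s)-1}{s^{1+\theta}}\,ds=\frac{3(1+2f)(2a-a^\theta)}{\theta(1-\theta)(3-\theta)},
\]
which has the sign of $\theta-\alpha$. The function $K-1$ is positive on an interval $(0,s_1)$ with $s_1>1$, negative beyond it, and never below $-1$.

{\it Power laws.} For $P(D)\propto D^{\theta-4}$ on $[1,\lambda]$,
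\begin{equation}
W(\ell)-1=\frac{\theta\,\ell^\theta}{\lambda^\theta-1}\int_{\ell/\lambda}^{\ell}\frac{K(s)-1}{s^{1+\theta}}\,ds .
\end{equation}
Let $0<\theta\le\alpha$. If $\ell/\lambda\ge s_1$ the integral is negative. Otherwise it is at most the integral over $(0,\ell)$, which is at most $I(\theta)+\ell^{-\theta}/\theta\le\ell^{-\theta}/\theta$. Hence $w\le1/(\lambda^\theta-1)$, or
\begin{equation}
1-\phi\le\lambda^{-\theta}.
\end{equation}
The choice $\ell=1$ gives a lower bound of the same order. At $\theta=\alpha$ and $\ell=b$ the integral tends to $b^{-\alpha}/\alpha$, so $(1-\phi)\lambda^\alpha\to1$.

At $\theta=0$ the prefactor becomes $1/\ln\lambda$ and the integral is bounded above, so again $\phi\to1$. For $\theta<0$, $W(1)-1$ has a positive limit. For $\theta>\alpha$, put $\ell=\epsilon\lambda$. Then $W-1$ tends to $\theta\epsilon^\theta\int_\epsilon^\infty(K-1)s^{-1-\theta}ds$. This is positive for small $\epsilon$, because $I(\theta)$ is positive, or infinite if $\theta\ge1$. In these last two cases $\phi$ stays bounded away from 1.

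{\it Lognormal distributions.} With volume weights, $\ln D$ has mean $3\sigma^2$ and variance $\sigma^2$. At $\ell_\theta=e^{(3-\theta)\sigma^2}$,
\[
W(\ell_\theta)-1=\frac{e^{-\theta^2\sigma^2/2}}{\sigma\sqrt{2\pi}}\int_0^\infty\frac{K(s)-1}{s^{1+\theta}}\,e^{-\frac{\ln^2s}{2\sigma^2}}ds ,
\]
and for $0<\theta<1$ the integral tends to $I(\theta)$ as $\sigma\to\infty$. Any $\theta\in(\alpha,1)$ thus gives $\liminf\sigma^{-2}\ln w\ge-\theta^2/2$.

For $\theta\in(0,\alpha)$ and large $\sigma$ we have $W(\ell_\theta)<1=W(0)$, so the single peak lies at $\ell^*<\ell_\theta$. Since $K(s)-1\le\frac32f\min(s,1)\le\frac32fs^\theta$,
\[
w\le\tfrac32f\,\langle(\ell_\theta/D)^\theta\rangle_v=\tfrac32f\,e^{-\theta^2\sigma^2/2}.
\]
Letting $\theta\to\alpha$ from both sides gives $\sigma^{-2}\ln(1-\phi)\to-\alpha^2/2$.

\end{document}
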